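\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\f}{\varphi}
\newcommand{\TTC}{\mathit{TTC}}
\newcommand{\df}[1]{\textit{#1}}

\title{A Short Proof of the Characterization of TTC Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goel and Tamura proved that individual rationality, strategyproofness, and either pair or Pareto efficiency single out Top Trading Cycles (TTC) exactly on the preference domains that satisfy their \df{top-two condition}. We give a shorter proof of both directions. Sufficiency follows from one induction, each step of which changes the reports of only two agents. For necessity, we recast their alternative rule as TTC run at the reported preferences after rotating three endowments. Pareto efficiency is then automatic, and strategyproofness reduces to the observation that the rotation lets the same cycles trade.
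\end{abstract}

\section{Introduction}

In the object reallocation problem of \citet{shapley1974}, every agent owns one indivisible object and strictly ranks all of the objects. A rule uses these rankings to decide who ends up with what.

The best-known rule is Gale's Top Trading Cycles (TTC). It selects the unique core allocation \citep{roth1977} and is strategyproof \citep{roth1982}. When all rankings are admissible, \citet{ma1994} showed that no other rule combines individual rationality, Pareto efficiency, and strategyproofness; see \citet{svensson1999}, \citet{anno2015}, and \citet{sethuraman2016} for other proofs. \citet{ekici2024} showed that pair efficiency can take the place of Pareto efficiency, and \citet{ekicisethuraman2024} shortened his argument.

On restricted domains, uniqueness may or may not survive. It is lost with single-peaked preferences \citep{bade2019} and retained with single-dipped ones \citep{tamura2023,hu2024}. \citet{goel2026} settled the matter for all domains: each of the two characterizations holds if and only if the domain satisfies the top-two condition. Theirs is the only proof of this theorem that we know. Our purpose is to give a simpler one, using nothing beyond the textbook properties of TTC.

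We begin with sufficiency. The usual approach has every member of a trading cycle move their endowment to second place, shows that the cycle is executed at that profile, and then transfers the conclusion to the original profile. We avoid this detour. If $i\to j\to k$ is part of a trading cycle, then agent $i$ can bypass $j$ and form a shorter cycle. By induction, $i$ can therefore secure the endowment of $k$ \emph{whatever $j$ reports}. This reduces the question to how $i$ and $j$ divide two objects, which pair efficiency decides. The same induction covers all rounds of the algorithm.

For necessity, we keep the rule of Goel and Tamura but define it differently. They alter the preferences that are fed to TTC, and verify the axioms from an explicit description of the resulting allocation. We leave preferences alone and alter who owns three of the objects. Every outcome is then a TTC outcome at the reported profile, hence efficient. Moreover, apart from one agent who simply chooses from a fixed set, everyone faces TTC with an ownership structure that they cannot influence.

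\section{Model}

\subsection*{Preliminaries}

The agents are $N=\{1,\dots,n\}$ and the objects are $O=\{o_1,\dots,o_n\}$, where $o_i$ is the \df{endowment} of agent $i$. For $S\subseteq N$, put $O_S=\{o_i:i\in S\}$. A \df{domain} $\D$ is a nonempty set of strict linear orders on $O$, and a \df{profile} is an element $P=(P_i)_{i\in N}$ of $\D^N$. We write $R_i$ for the weak order associated with $P_i$. The set $\X$ of \df{allocations} consists of the bijections from $N$ to $O$, and a \df{rule} is a map $\f:\D^N\to\X$.

\subsection*{Axioms}

A rule $\f$ has one of the following properties if the stated condition holds at every profile $P$, with $x=\f(P)$.
\begin{itemize}
\item \df{Individual rationality}: $x_i\mathrel{R_i}o_i$ for all $i$.
\item \df{Pareto efficiency}: no allocation $y\neq x$ has $y_i\mathrel{R_i}x_i$ for all $i$.
\item \df{Pair efficiency}: no agents $i,j$ have $x_j\mathrel{P_i}x_i$ and $x_i\mathrel{P_j}x_j$.
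\item \df{Strategyproofness}: $x_i\mathrel{R_i}\f_i(Q_i,P_{-i})$ for all $i$ and all $Q_i\in\D$.
\end{itemize}
Pareto efficiency implies pair efficiency.

\subsection*{Top Trading Cycles}

The algorithm can start from any allocation $\omega\in\X$, with agent $i$ holding $\omega_i$. At each step, every remaining agent points to the holder of their favorite remaining object. One cycle of this graph, possibly a loop, is \df{executed}: each member takes the object of the agent they point to and departs. We denote the final allocation by $\TTC^\omega(P)$, and drop the superscript when each agent starts with their endowment. The following properties are classical \citep{shapley1974,roth1977,roth1982}.

\begin{fact}\label{fact}
Fix $\omega\in\X$. The allocation $\TTC^\omega(P)$ does not depend on the order in which cycles are executed.\footnote{Distinct cycles at a given step are disjoint, and executing one leaves the other intact. Two runs that start with different cycles can thus be brought to the same state in one more step, and the assertion follows by induction on the number of agents.} The rule $\TTC^\omega$ is Pareto efficient and strategyproof, and $\TTC^\omega_i(P)\mathrel{R_i}\omega_i$ for all $i$ and $P$.
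\end{fact}

\subsection*{Notation}

For $O'\subseteq O$, let $r_1(P_i,O')$ and $r_2(P_i,O')$ be the best and second-best objects of $O'$ under $P_i$. If these are $a$ and $b$, we say that $P_i$ \df{begins with $ab$ within $O'$}. Let $r_1(\D,O')=\{r_1(P_0,O'):P_0\in\D\}$.

\section{Results}

\subsection{Top-two condition}

\begin{definition}[\citealp{goel2026}]
The \df{top-two condition holds within $O'\subseteq O$} if, whenever $a$ and $b$ are distinct elements of $r_1(\D,O')$, some preference in $\D$ begins with $ab$ within $O'$. The domain satisfies the \df{top-two condition} if this is so for every nonempty $O'\subseteq O$.
\end{definition}

The two theorems below and their corollary are due to \citet{goel2026}.

\subsection{Top-two is sufficient}

\begin{thm}\label{thm:suff}
On a domain satisfying the top-two condition, TTC is the one and only individually rational, pair efficient, and strategyproof rule. The same holds with Pareto efficiency in place of pair efficiency.
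\end{thm}

The proof looks at consecutive agents $i\to j\to k$ of a trading cycle and uses the four preferences in Table~\ref{tab}. Under the primed reports, $i$ and $j$ are both guaranteed one of $o_j$ and $o_k$, and they rank these two objects in opposite ways.

\begin{table}[h]
\centering
\begin{tabular}{cc@{\qquad\qquad}cc}
$P_i$ & $P_j$ & $P_i'$ & $P_j'$\\\hline
$o_j$ & $o_k$ & $o_j$ & $o_k$\\
$\vdots$ & $\vdots$ & $o_k$ & $o_j$\\
 & & $\vdots$ & $\vdots$
\end{tabular}
\caption{Original and modified reports, restricted to the remaining objects.}
\label{tab}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
TTC has all the listed properties by Fact~\ref{fact}. It remains to show that an individually rational, pair efficient, and strategyproof rule $\f$ equals TTC.

Say that $T\subseteq N$ is \df{cleared} at $P$ if it is the union of the first few cycles (possibly none) in some run of TTC at $P$. The same cycles then clear $T$ at every profile that agrees with $P$ on $T$. We prove by induction on $|T|$, for all profiles at once, that
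\[
\text{if $T$ is cleared at $P$, then $\f_i(P)=\TTC_i(P)$ for all $i\in T$.}
\]
The case $T=\emptyset$ is vacuous, and the case $T=N$ is the theorem.

Let $C$ be the last of the cycles that clear $T$, and put $U=T\setminus C$ and $O'=O\setminus O_U$. We will only consider profiles that agree with $P$ on $U$. At any such profile, the induction hypothesis gives the agents in $U$ their TTC assignments, which exhaust $O_U$. The members of $C$ therefore always receive objects in $O'$, and all rankings below are taken within $O'$.

Fix $i\in C$, and let $i\to j\to k$ along $C$. We must show that $\f_i(P)=o_j$. If $j=i$, this follows from individual rationality. Otherwise $j\neq k$, although $k=i$ is possible. Since $P_i$ ranks $o_j$ first and $P_j$ ranks $o_k$ first, the top-two condition provides $P_i'\in\D$ beginning with $o_jo_k$ and $P_j'\in\D$ beginning with $o_ko_j$. Write $\f(Q_i,Q_j)$ for the outcome when $i$ and $j$ report $Q_i$ and $Q_j$ and the others report as in $P$.

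Agent $i$ can rank $o_k$ first, for instance by copying $P_j$. Then, whatever $j$ reports, $C\setminus\{j\}$ is a cycle once $U$ has left. So $T\setminus\{j\}$ is cleared, and $i$ receives $o_k$ by the induction hypothesis. Strategyproofness now gives
\begin{equation}\label{eq}
\f_i(P_i',Q_j)\in\{o_j,o_k\}\qquad\text{for every }Q_j\in\D.
\end{equation}
At $(P_i',P_j')$, individual rationality also gives $j$ one of these two objects, so pair efficiency forces $\f_j(P_i',P_j')=o_k$. Strategyproofness for $j$ yields $\f_j(P_i',P_j)=o_k$. By \eqref{eq}, $\f_i(P_i',P_j)=o_j$. Strategyproofness for $i$ yields $\f_i(P_i,P_j)=o_j$, as required.
\end{proof}

The ingredients have precedents. Ranking the endowment second, as in $P_j'$, goes back to \citet{ma1994}. Shortening a minimal unexecuted cycle is the idea of \citet{ekici2024}. The report $P_i'$, and the appeal to pair efficiency between $i$ and $j$, come from Lemma~1 of \citet{goel2026}.

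What differs is that we never need a cycle whose members \emph{all} rank their endowments second. The arguments of \citet{ekici2024} and \citet{ekicisethuraman2024} pass through such a cycle, as does that of \citet{ekiciyenmez2026} for other axioms; these three concern the unrestricted domain. Goel and Tamura use one induction to move backward around such a cycle, a second to restore the true reports, and a third to go through the rounds of TTC. Because \eqref{eq} holds for every report of $j$, a single induction replaces all three.

\subsection{Top-two is necessary}

\begin{thm}\label{thm:nec}
On a domain violating the top-two condition, some rule other than TTC is individually rational, Pareto efficient, and strategyproof.
\end{thm}

Suppose that no preference begins with $o_2o_1$. If agents $1$ and $2$ want to swap, then agent $1$'s second choice belongs to a third agent $k$. At certain profiles, we hand $o_k$ to agent $1$, $o_1$ to agent $2$, and $o_2$ to agent $k$, and only then run TTC. This rotation does not obstruct a cycle through $k$: whoever wants $o_k$ now points to $1$, who points on to $k$. Hence an agent who prevents the rotation by closing a cycle gets the same object as if it had taken place.

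\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Take $S\subseteq N$ maximal such that the condition fails within $O_S$. After relabeling, $o_1,o_2\in r_1(\D,O_S)$ and no preference in $\D$ begins with $o_2o_1$ within $O_S$. For each $j\notin S$, some preference in $\D$ ranks $o_j$ above all of $O_S$. Otherwise, adding $o_j$ to $O_S$ would change no first choice, and the same pair would witness a failure within the larger set.

\medskip\noindent\textbf{The rule.}
Let $M=S\setminus\{1,2\}$. The \df{target} of $i\in M$ is $t_i=r_1(P_i,O_S\setminus\{o_1\})$. A \df{target cycle} is a cycle of agents in $M$, possibly a loop, in which each agent's target is the next agent's endowment. Call $P$ \df{exceptional} if
\begin{enumerate}
\item[(a)] every $j\notin S$ prefers $o_j$ to all objects in $O_S$;
\item[(b)] $r_1(P_1,O_S)=o_2$ and $r_1(P_2,O_S)=o_1$;
\item[(c)] there is no target cycle.
\end{enumerate}
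Under (b), $r_2(P_1,O_S)=o_k$ for some $k\in M$. Define $\omega$, which depends only on $P_1$, by
\[
\omega_1=o_k,\qquad \omega_2=o_1,\qquad \omega_k=o_2,\qquad \omega_i=o_i\ \text{ for all other } i.
\]
Let $\f(P)=\TTC^\omega(P)$ if $P$ is exceptional, and $\f(P)=\TTC(P)$ otherwise.

\medskip\noindent\textbf{Comparing the two algorithms.}
Under (a), agents outside $S$ never point into $S$, so we may execute all their cycles first. If (b) holds too, these cycles are the same for $\TTC$ and $\TTC^\omega$, and in both we may next remove agent $2$ with $o_1$. In $\TTC$, agent $1$ leaves with $o_2$ at that step. In $\TTC^\omega$, agent $1$ stays and points to $k$, while each $i\in M$ points to the holder of $t_i$. Thus, under (a) and (b):
\begin{enumerate}
\item[(A)] \emph{An agent $i$ on a target cycle receives $t_i$ under both $\TTC$ and $\TTC^\omega$.} Indeed, the target cycle can be executed next in either algorithm. In $\TTC^\omega$, if it contains $k$, agent $1$ is inserted just before $k$.
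\item[(B)] \emph{If there is no target cycle, $\TTC^\omega$ assigns $t_k$ to agent $k$ and $o_k$ to agent $1$.} To see this, start at $k$ and keep moving to the agent endowed with the current target. No agent repeats, so we reach one whose target is $o_2=\omega_k$. This closes a cycle of $\TTC^\omega$ through $k$ that avoids agent $1$. Once it is executed, $o_2$ is gone and agent $1$ keeps $o_k$.
\end{enumerate}

\medskip\noindent\textbf{Verifying the properties.}
Choose reports satisfying (a) and (b), with everyone in $M$ ranking $o_2$ first within $O_S$. This profile is exceptional, and by (B) agent $1$ receives $o_k$ rather than $o_2$. Hence $\f\neq\TTC$.

Pareto efficiency is immediate from Fact~\ref{fact}. So is individual rationality, except for agents $1$, $2$, and $k$ at exceptional profiles. They receive $o_k$, $o_1$, and $t_k$, respectively, and $o_k\mathrel{P_1}o_1$, $o_1\mathrel{P_2}o_2$, and $t_k\mathrel{R_k}o_k$.

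For strategyproofness, fix $i$ and $P_{-i}$. We may assume that some report of $i$ makes the profile exceptional, since otherwise $i$ faces TTC.
\begin{itemize}
\item If $i=2$ or $i\notin S$, the comparison above shows that $\f_i=\TTC_i$ at every profile.
\item If $i\in M$, then (a) and (b) hold, with the same $\omega$, for all reports of $i$, and no target cycle avoids $i$. A non-exceptional report therefore puts $i$ on a target cycle. By (A), $i$ receives their $\TTC^\omega$ assignment at every report.
\item If $i=1$, then (a), (c), and $r_1(P_2,O_S)=o_1$ hold for all reports. When agent $1$ ranks $o_2$ first within $O_S$, they receive $r_2(P_1,O_S)$ by (B). When they do not, TTC is used. After the agents outside $S$ leave, the next cycle contains agent $1$, because $2$ points to $1$ and a cycle inside $M$ would be a target cycle. In both cases, agent $1$ receives $r_1(P_1,O_S\setminus\{o_2\})$.
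\end{itemize}
So $i$ either faces one of the strategyproof rules $\TTC$ and $\TTC^\omega$, or gets their reported favorite from a fixed set. No misreport is profitable.
\end{proof}

The maximal set $S$, the exceptional profiles, and the allocations that $\f$ selects are those of \citet{goel2026}. Transferring ownership within TTC is also a familiar device \citep{papai2000}. The simplification lies in recognizing their exceptional allocation as $\TTC^\omega(P)$, and in observation (A). The first removes the need for an efficiency argument. The second replaces their case analysis for agents in $M$, which depends on whether the true profile is exceptional, whether the agent belongs to the chain starting at $k$, and whether the misreport is exceptional.

\begin{example}
Let $n=4$, and let $\D$ contain every preference that does not begin with $o_2o_1$ within $O$. Suppose agents $1,2,3,4$ report preferences beginning with $o_2o_4$, $o_1o_2$, $o_2o_3$, and $o_3o_4$. TTC selects $(o_2,o_1,o_3,o_4)$. The profile is exceptional, with $\omega=(o_4,o_1,o_3,o_2)$. From $\omega$, agents $3$ and $4$ trade, so $\f$ selects $(o_4,o_1,o_2,o_3)$. Agent $3$ can stop the rotation by ranking $o_4$ first, and then receives $o_4$. This is just what $\TTC^\omega$ would have given them, through the cycle $3\to1\to4\to3$.
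\end{example}

Combining the two directions gives the full characterization.

\begin{corollary}
For every domain $\D$, these three statements are equivalent:
\begin{enumerate}
\item[(i)] the top-two condition is satisfied;
\item[(ii)] exactly one rule on $\D$ is individually rational, Pareto efficient, and strategyproof;
\item[(iii)] exactly one rule on $\D$ is individually rational, pair efficient, and strategyproof.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:suff} shows that (i) implies (ii) and (iii). If (i) fails, then TTC and the rule of Theorem~\ref{thm:nec} are two distinct rules satisfying both lists of axioms.
\end{proof}

\section{Conclusion}

Both halves of the Goel--Tamura theorem come from changing a trading cycle by one agent. Deleting an agent from a cycle shows that the top-two condition forces TTC. Inserting an agent into a cycle shows that, when the condition fails, three endowments can be rotated without disturbing incentives. On the unrestricted domain, the first argument is also a short, self-contained proof of the theorems of \citet{ma1994} and \citet{ekici2024}. It would be interesting to know whether reassigning endowments at selected profiles yields further rules on domains that violate the condition.

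\end{document}
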